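\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\Dmax}{\mathcal{D}_{\max}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}

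\begin{document}

\begin{center}
{\LARGE\bf Atomic collapse on the lattice: continuum limit and\\[4pt]
resonances for a Coulomb impurity in graphene}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract.}
We study the tight-binding Hamiltonian of graphene with a Coulomb potential $-\beta/|x|$ and an arbitrary local defect. For every $\beta$, we determine the self-adjoint extension of the Dirac--Coulomb operator selected by the lattice, with an error estimate in the norm resolvent sense. A continuum limit exists if and only if $|\beta|\le1/2$. Above this value, the extension keeps rotating with the logarithm of the mesh size, and the lattice Hamiltonian has infinitely many resonances accumulating at the Dirac point. For $1/2<\beta\le3/2$, they form four asymptotically geometric sequences whose ratio and relative width are explicit and do not depend on the defect. This proves, for the lattice model, the atomic collapse law predicted by Shytov, Katsnelson and Levitov. The results also cover lattice Dirac operators in dimension three.

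\section{Introduction}

Near the Fermi level, electrons in graphene are usually described by a massless Dirac operator. The Fermi velocity is small, so that a charged impurity creates a potential $-\beta/|x|$ with $\beta$ of order one. The threshold $\beta=1/2$, which is the planar analogue of the nuclear charge $137$ \cite{ZP}, can therefore be crossed in the laboratory. Beyond it, solutions of the Dirac equation oscillate at the impurity like $|x|^{-1/2\pm i\gamma}$, where $\gamma=(\beta^2-1/4)^{1/2}$. In 2007, Shytov, Katsnelson and Levitov \cite{SKL} predicted that this \emph{atomic collapse} produces an infinite geometric sequence of resonances, all with the same ratio of width to energy. The accumulation of resonances was also found in \cite{PNC}, where the first few are computed numerically on the lattice. Collapse resonances have since been observed \cite{Wang}, and they have been related to a limit cycle of the renormalization group \cite{Nish}.

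The infinite sequence is obtained from the Dirac equation, which does not define a dynamics by itself: for $\beta>1/2$, none of the many self-adjoint extensions is distinguished. One usually truncates the potential, imposes a boundary condition on a circle whose radius is the lattice spacing \cite{SKL2}, or leaves the extension as a free parameter \cite{BFGV}. None of these prescriptions is derived from the lattice. At the scale of the lattice the Dirac approximation fails, rotational symmetry is lost and the two valleys are coupled. On the mathematical side, continuum limits of discrete Dirac operators have been established in \cite{CGJ,Nak,SU} for square and cubic lattices and in \cite{IJ} for the hexagonal one. The potentials in these works are bounded, so that no extension has to be chosen. To our knowledge, two questions have remained open for a supercritical charge. Which continuum operator does the lattice produce? Does the lattice Hamiltonian have infinitely many resonances, and do they obey the predicted law?

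We answer both questions. The lattice operator is close, in the norm resolvent sense, to a Dirac--Coulomb operator whose boundary condition depends periodically or quasi-periodically on the logarithm of the mesh size (Theorem \ref{thmRes}). It has infinitely many resonances as soon as $\beta>1/2$. For $1/2<\beta\le3/2$, they are given by
\begin{equation}\label{law}
z_{n,j}\sim-E_j\,e^{i\vartheta}\,e^{-\pi n/\gamma}\quad(n\to\infty,\ j=1,\dots,4),\qquad
\vartheta=\frac1{4\gamma}\ln\frac{1-e^{-2\pi(\beta+\gamma)}}{1-e^{-2\pi(\beta-\gamma)}},
\end{equation}
where only the constants $E_j>0$ depend on the microscopic details (Theorem \ref{thmMain}). As $\beta\to1/2$, the angle $\vartheta$ tends to $\pi/(e^\pi-1)$, which is the value in \cite[(7)]{SKL}.

Several known techniques enter the proofs. We use Kondratiev's weighted estimates \cite{Kond}, identification operators of the type of \cite{NT}, and the comparison of resolvents through a sesquilinear form \cite{Post}. The approximation of a singularly perturbed operator by a self-adjoint extension rotating with the logarithm of the small parameter appears, for boundary value problems, in \cite{KN,CCN}. In \cite{CCN}, the small-scale problem is assumed to have no decaying solution. We need no such hypothesis. Resonances are studied by distortion in momentum space \cite{Sigal,Hunz}, which was applied to discrete Schr\"odinger operators in \cite{KaNa}. We correct the distortion by an operator of finite rank so that it becomes a bounded perturbation. The resolvent estimate can then be carried to the second sheet.

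The article is organized as follows. Section \ref{secPb} presents the model. In Section \ref{secLimit}, we recall the description of the self-adjoint extensions of the Dirac--Coulomb operator. In Section \ref{secNear}, we solve the lattice equation at zero energy and define a model operator. The main theorems are stated in Section \ref{secMain} and proved in Sections \ref{secSource} and \ref{secReson}. Two classical computations are gathered in the Appendix.

\section{Description of the problem}\label{secPb}

\subsection{The lattice operator}
Let $d\in\{2,3\}$, let $\mathbb L\subset\R^d$ be a Bravais lattice, and let $X$ be the disjoint union of $N$ translates $\mathbb L+b_1,\dots,\mathbb L+b_N$. Let $\mathcal B$ be a fundamental cell of the dual lattice. For a suitable constant $c$, the formula
\[
\hat u_l(k)=c\sum_{x\in\mathbb L+b_l}e^{-ik\cdot x}u(x),\qquad l=1,\dots,N,
\]
defines a unitary map from $\ell^2=\ell^2(X)$ onto $L^2(\mathcal B;\C^N)$. Let $H_0$ be a self-adjoint, $\mathbb L$-periodic operator of finite range on $\ell^2$. It acts on $\hat u$ as the multiplication by a matrix $h(k)$, which is entire in $k$.

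\begin{assumption}
The matrix $h(k)$ is invertible on $\overline{\mathcal B}$, except at interior points $K_1,\dots,K_m$, $m\ge1$, where
\[
h(K_\nu+k)=\alpha^\nu\cdot k+O(|k|^2),\qquad(\alpha^\nu\cdot k)^2=|k|^2\,\mathrm{Id}.
\]
\end{assumption}

\noindent This assumption is in force throughout. We set $M=mN$ and $\alpha=\alpha^1\oplus\dots\oplus\alpha^m$. For graphene, $X$ is the honeycomb lattice with bonds of length $1$ and $H_0$ is $-2/3$ times its adjacency matrix. Then $N=m=2$ and $M=4$. Other examples are the naive and Wilson discretizations $\sum\alpha_j\sin k_j$ and $\sum\alpha_j\sin k_j+\alpha_0\sum(1-\cos k_j)$, where the $\alpha_j$ are Dirac matrices.

The operator under study is
\begin{equation}\label{defH}
H=H_0-\beta v+W,\qquad v(x)=\frac{\operatorname{erf}|x|}{|x|},\qquad|W(x,y)|\le Ce^{-c(|x|+|y|)},
\end{equation}
where $W$ is self-adjoint and $c>0$. The choice of $v$ is only a convenience. Every real potential equal to $-\beta/|x|$ outside a bounded set fits in (\ref{defH}), and so does every modification of finitely many hopping terms. A vacancy is obtained by decoupling one site. Changing $H$ into $-H$ if necessary, we assume that $\beta\ge0$.

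The lattice operator with mesh size $\delta$ is unitarily equivalent to $H_\delta:=\delta^{-1}H$. Its formal limit as $\delta\to0$ is
\[
D=\alpha\cdot p-\frac\beta{|x|},\qquad p=-i\nabla,\qquad\text{in }L^2=L^2(\R^d;\C^M).
\]
The expression $Df$ is always understood in the sense of distributions on $\R^d\setminus\{0\}$.

\subsection{Notation and identification operators}
Scalar products are linear in the second argument. The parameter $\delta>0$ is small and constants $C$ do not depend on it. We write $\|u\|_a=\|\la x\ra^au\|$ both on $X$ and on $\R^d$, and we denote the corresponding spaces by $\ell^2_a$ and $L^2_a$. On $\R^d$, we also use $|f|_a=\||x|^af\|$. On a space of finite dimension, $|\cdot|$ is any fixed norm. We fix a smooth radial function $0\le\psi\le1$ with $\psi=1$ for $|x|\le1$ and $\psi=0$ for $|x|\ge2$, and we set $\chi=1-\psi$, $\psi_\delta(x)=\psi(\delta x)$. The graph norms at scale $\delta$ are
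\[
[u]_\delta=\|u\|+\delta^{-1}\|Hu\|,\qquad[f]_\delta=\|f\|+\delta^{-1}\|Df\|.
\]
Multiplication by $\psi_\delta$ is uniformly bounded for these norms.

Take $\varphi\in C_0^\infty(\R^d;[0,1])$ equal to $1$ for $|k|\le k_0$, such that the functions $\varphi(\cdot-K_\nu)$ have disjoint supports inside $\mathcal B$. For $f=(f_1,\dots,f_m)\in L^2$, define
\[
\widehat{Jf}(k)=\sum_\nu\varphi(k-K_\nu)\hat f_\nu(k-K_\nu)\quad(k\in\mathcal B),\qquad J_\delta f=J\big(\delta^{d/2}f(\delta\,\cdot)\big).
\]
Then $\|J_\delta\|\le1$ and $J_\delta^*J_\delta=\varphi(\delta p)^2$. The operators $J$, $J^*$, $H_0$ and the smooth periodic Fourier multipliers have kernels $O(\la x-y\ra^{-\infty})$. We use the following consequences without comment. These operators are bounded for every norm $\|\cdot\|_a$. Their commutator with a function $g$ such that $|\nabla g|\le C\la x\ra^{-b}$ gains $b$ powers of $\la x\ra$. Finally, $J$ maps integrable functions with bounded support to rapidly decreasing sequences.

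\section{Limit problem}\label{secLimit}

\subsection{Singular exponents and weighted spaces}
Set $\kappa_0=(d-1)/2$ and $\fK=\{\kappa_0,\kappa_0+1,\dots\}$. Write $f=r^{-\kappa_0}F$ with $r=|x|$. The partial wave decomposition (see \cite{Thaller}) splits $L^2$ into \emph{channels} $L^2((0,\infty);\C^2)$. In each of them, $\alpha\cdot x/r$ acts as the Pauli matrix $\sigma_3$, and $D$ acts as
\begin{equation}\label{radial}
-i\sigma_3\partial_r+\frac{\kappa\sigma_1-\beta}r=-i\sigma_3\Big(\partial_r-\frac Ar\Big),\qquad A=i\sigma_3(\beta-\kappa\sigma_1),\qquad\kappa\in\fK.
\end{equation}
Each $\kappa$ occurs finitely many times. The value $\kappa_0$ occurs $M$ times, once for each element of a basis of constant spinors. Since $A^2=\kappa^2-\beta^2$, the set of eigenvalues of $A$ is
\[
\Lambda=\{\pm(\kappa^2-\beta^2)^{1/2}:\ \kappa\in\fK\}.
\]
We identify a root vector $c$ of $A$ with the solution $e=r^{-\kappa_0}r^Ac$ of $De=0$. Let $\cE$ be the sum of the root spaces with $|\operatorname{Re}\lambda|<1/2$. It corresponds to the finitely many channels with $\kappa^2<\beta^2+1/4$. Let $\cE_-$ be the eigenspace for $\lambda=-1/2$. Its elements are homogeneous of degree $-d/2$, and it is trivial unless $1/2\in\Lambda$.

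We fix $\eps\in(0,1/4)$ such that no $\lambda\in\Lambda$ satisfies $0<\big||\operatorname{Re}\lambda|-1/2\big|\le\eps$. A nonzero $e\in\cE$ then belongs to $L^2_{\eps-1}$ but not to $L^2_{-\eps}$, and $|\psi e|_{-\eps}<\infty$. We call a weight $a$ \emph{regular} if $1/2-a\notin\operatorname{Re}\Lambda$. The weights $\eps/2$, $\eps$ and $1\pm\eps$ are regular.

\begin{proposition}[Kondratiev \cite{Kond}]\label{propK}
Let $a$ be regular and $|g|_a<\infty$. The equation $Df=g$ has a unique solution with $|f|_{a-1}<\infty$, and $|f|_{a-1}+|\nabla f|_a\le C|g|_a$. If $a'>a$ is regular and $|g|_{a'}<\infty$, the two solutions differ by a sum of root vectors with $1/2-a'<\operatorname{Re}\lambda<1/2-a$, of norm at most $C(|g|_a+|g|_{a'})$.
\end{proposition}

\noindent Here this follows directly from the Mellin transform in $r$, the formula $(\lambda-A)^{-1}=(\lambda+A)/(\lambda^2+\beta^2-\kappa^2)$ and the residue theorem.

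\subsection{Self-adjoint extensions}
Let $\Dmax=\{f\in L^2:Df\in L^2\}$.

\begin{proposition}\label{propMax}
There is a linear map $\tau$ from $\Dmax$ onto $\cE$, independent of $\delta$, such that $\psi_\delta f=\tau f+f'$ with
\begin{equation}\label{dec}
|f'|_{\eps/2-1}+|\nabla f'|_{\eps/2}\le C\delta^{1-\eps/2}[f]_\delta,\qquad|\tau f|+|f|_{-\eps}\le C\delta^\eps[f]_\delta.
\end{equation}
Moreover,
\begin{equation}\label{high}
\|\mathbf 1_{|p|>k_0/\delta}\,f\|\le C\delta^\eps[f]_1.
\end{equation}
\end{proposition}
\begin{proof}
Apply Proposition \ref{propK} to $g=D(\psi f)$ with the weights $\eps/2$ and $1+\eps$. We get $\psi f=e+e_-+f'$ with $e\in\cE$ and $e_-\in\cE_-$. Square integrability near $0$ forces $e_-=0$. We set $\tau f=e$. This element depends only on the germ of $f$ at $0$, and $\tau(\psi e)=e$. We obtain the first estimate of (\ref{dec}) for $\delta=1$, as well as
\[
|f|_{-\eps}+|\psi\,\tau f|_{-\eps}+\|\min(|x|,1)^{1-\eps}\nabla f\|\le C[f]_1.
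\]
Scaling gives (\ref{dec}), because $|\tau f|\le C|\psi_\delta\,\tau f|_{-\eps}$. The last display also shows that $\|\psi(\cdot/\delta)f\|\le C\delta^\eps[f]_1$ and $\|\nabla(\chi(\cdot/\delta)f)\|\le C\delta^{\eps-1}[f]_1$, which gives (\ref{high}).
\end{proof}

For $e,e'\in\cE$, the flux $q(e,e')=\int_{|x|=r}\la e,(\alpha\cdot x/r)e'\ra$ does not depend on $r$. It is a nondegenerate Hermitian form, represented by $\sigma_3$ in each channel. Integration by parts gives
\begin{equation}\label{green}
\la Df,g\ra-\la f,Dg\ra=-i\,q(\tau f,\tau g),\qquad f,g\in\Dmax.
\end{equation}
A subspace of $\cE$ is \emph{Lagrangian} if it equals its $q$-orthogonal. By (\ref{green}), the self-adjoint realizations of $D$ are the operators $D_\cM$ with domain $\tau^{-1}(\cM)$, where $\cM$ is Lagrangian. Inserting elements of two such domains in (\ref{green}), we find for $z\notin\R$
\begin{equation}\label{lip}
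\|(D_\cM-z)^{-1}-(D_{\cM'}-z)^{-1}\|\le C\operatorname{dist}(\cM,\cM'),
\end{equation}
where the distance is taken in the Grassmannian of $\cE$.

Write $\cE=\cE_{\rm r}\oplus\cE_{\rm o}$, where $\cE_{\rm o}$ gathers the $n_{\rm o}$ \emph{oscillating} channels, those with $\kappa<\beta$, and $\cE_{\rm r}$ the others. In an oscillating channel, set $\gamma=(\beta^2-\kappa^2)^{1/2}$. The solutions of $De=0$ there are
\begin{equation}\label{cpm}
F=c_+r^{i\gamma}\xi_++c_-r^{-i\gamma}\xi_-,\qquad\xi_\pm=(2\gamma)^{-1/2}\big(\sqrt{\beta\pm\gamma},\sqrt{\beta\mp\gamma}\big).
\end{equation}
This gives coordinates $c_\pm\in\C^{n_{\rm o}}$ on $\cE_{\rm o}$ in which $q=|c_+|^2-|c_-|^2$. The Lagrangian subspaces of $\cE_{\rm o}$ are thus the graphs $c_-=Sc_+$ with $S$ unitary. We denote by $\bg$ the diagonal matrix of the $n_{\rm o}$ numbers $\gamma$.

\section{Near field problem and model operator}\label{secNear}

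\subsection{Comparison of the two operators}
Set $Tf=HJf-J(Df)$.

\begin{lemma}\label{lemComp}
The following estimates hold whenever their right-hand sides are finite.\\[3pt]
i) $\|(1-JJ^*)u\|_a+|D(\chi J^*u)|_a\le C(\|Hu\|_a+\|u\|_{a-2})$ for $a\in\R$.\\[3pt]
ii) $\|Tf\|_a\le C(\|\nabla^2f\|_a+\|f\|_{a-2})$ for $a\in\R$, if $f=0$ for $|x|\le1$.\\[3pt]
iii) $|\la u,Tf\ra|\le C(\|Hu\|+\|u\|_{-1})(|\nabla f|_a+|f|_{a-1})$ for $0\le a<1$ and $u\in\ell^2$.
\end{lemma}
\begin{proof}
Let $\mu$ be a smooth periodic scalar multiplier vanishing at the points $K_\nu$. By Assumption 1, $\|\mu u\|\le C\|H_0u\|$. Apply this to $\la x\ra^a\psi_\delta u$, commute, and let $\delta\to0$. This gives $\|\mu u\|_a\le C(\|H_0u\|_a+\|u\|_{a-1})$. If $\mu'$ is a second such multiplier, it commutes with $H_0$, so that
\begin{equation}\label{second}
\|\mu\mu'u\|_a\le C(\|H_0^2u\|_a+\|H_0u\|_{a-1}+\|u\|_{a-2})\le C(\|Hu\|_a+\|u\|_{a-2}).
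\end{equation}
In the last step we used $H_0=H+\beta v-W$ and $H_0^2=H_0H+\beta vH_0+\beta[H_0,v]-H_0W$.

Choose smooth periodic multipliers $\mu_j$ equal to $(k-K_\nu)_j$ on the support of $\varphi(\cdot-K_\nu)$. Taylor's formula for $h$ gives
\begin{equation}\label{taylor}
H_0J-J\alpha\cdot p=\sum_{i,j}\mu_i\mu_jJ_{ij}=\sum_{i,j}\mu_iJ_{ij}p_j=\sum_{i,j}J_{ij}p_ip_j,
\end{equation}
where $J_{ij}$ is defined like $J$, with $\varphi$ multiplied by smooth matrices. Since $1-JJ^*$ is a multiplier vanishing near the $K_\nu$, it has the form $\mu\mu'$. Now i) follows from (\ref{second}), the adjoint of (\ref{taylor}), the bound $|\nabla v|\le C\la x\ra^{-2}$ and the rapid decay of $W$ and of $|x|^{-1}-v$.

In ii) and iii), the functions $\nabla f$ and $f/|x|$ are integrable near $0$. Hence $\nabla f$ is also the gradient in the sense of distributions on $\R^d$, and
\[
Tf=(H_0J-J\alpha\cdot p)f-\beta(vJ-Jv)f+\beta J\big((|x|^{-1}-v)f\big)+WJf.
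\]
The last form of (\ref{taylor}) yields ii). In case iii), the last three terms are bounded in $\ell^2_1$ by $C|f|_{a-1}$. For the first one, we use the middle form of (\ref{taylor}), together with $\|J_{ij}p_jf\|\le C|\nabla f|_a$ and $\|\mu_iu\|\le C(\|Hu\|+\|u\|_{-1})$.
\end{proof}

Let $e\in\cE$. The sequence $T(\psi e)$ is rapidly decreasing. Applying ii) to $\chi e$ and to $(1-\psi_\delta)e$, we obtain
\begin{equation}\label{Te}
Te=HJe\in\ell^2_1,\qquad T(\psi_\delta e)\to HJe\ \text{ in }\ell^2_1\ \text{ as }\delta\to0.
\end{equation}

\subsection{Solutions at zero energy}
Define
\[
\cZ=\{Z\in\ell^2_{\eps-1}:HZ=0\},\qquad\cN=\cZ\cap\ell^2_{-\eps},
\]
\[
\cL=\{e\in\cE:\ Z-Je\in\ell^2_{-\eps}\text{ for some }Z\in\cZ\}.
\]
The space $\cL$ collects the behaviours at infinity of the lattice solutions. The next result shows that it is an admissible boundary condition at the origin for $D$.

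\begin{proposition}\label{propNear}
i) The space $\cN$ has finite dimension, and
\begin{equation}\label{apriori}
\inf_{Y\in\cN}\|u-Y\|_{-\eps}\le C\|Hu\|_{1-\eps},\qquad u\in\ell^2_{-\eps}.
\end{equation}
ii) For every $Z\in\cZ$, there are unique $e\in\cE$ and $e_-\in\cE_-$ such that $\chi(J^*Z-e-e_-)\in L^2_\eps$. Moreover $Z-Je-Je_-\in\ell^2_\eps$.\\
iii) The space $\cL$ is Lagrangian.
\end{proposition}
\begin{proof}
i) Apply Proposition \ref{propK} to $\chi J^*u$ with $a=1-\eps$, and write $u=JJ^*u+(1-JJ^*)u$. Lemma \ref{lemComp} i) gives $\|u\|_{-\eps}\le C(\|Hu\|_{1-\eps}+\|u\|_{-1-\eps})$. The embedding of $\ell^2_{-\eps}$ in $\ell^2_{-1-\eps}$ is compact, and both assertions follow.

ii) By Lemma \ref{lemComp} i) with $a=1+\eps$, we have $(1-JJ^*)Z\in\ell^2_{1+\eps}$ and $|D(\chi J^*Z)|_{1+\eps}<\infty$. It remains to apply Proposition \ref{propK} with the weights $\eps$ and $1+\eps$.

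iii) By (\ref{apriori}), the space $\mathcal R=H(\ell^2_{-\eps})\cap\ell^2_{1-\eps}$ is closed in $\ell^2_{1-\eps}$. For $w\in\ell^2_{-\eps}$, we have $[H,\psi_\delta]w\to0$ in $\ell^2_{1-\eps}$. So the images of finitely supported sequences are dense in $\mathcal R$, and the annihilator of $\mathcal R$ in $\ell^2_{\eps-1}$ is $\cZ$. In view of (\ref{Te}), we deduce
\begin{equation}\label{alt}
e\in\cL\iff HJe\in\mathcal R\iff\la Z',HJe\ra=0\ \text{ for all }Z'\in\cZ.
\end{equation}
Let $Z'\in\cZ$, and let $e'$ be its component in $\cE$ given by ii). Since $J(\psi_\delta e)$ is rapidly decreasing,
\[
0=\la Z',HJ(\psi_\delta e)\ra=\la Z',T(\psi_\delta e)\ra-i\la J^*Z',(\alpha\cdot\nabla\psi_\delta)e\ra.
\]
We have $J^*Z'-e'\in L^2_{-\eps}$ and $\|(\alpha\cdot\nabla\psi_\delta)e\|_\eps\to0$. Besides, $\la e',(\alpha\cdot\nabla\psi_\delta)e\ra=-q(e',e)$. Letting $\delta\to0$ and using (\ref{Te}), we find
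\[
\la Z',HJe\ra=-i\,q(e',e).
\]
Finally, $J^*Je-e\in L^2_{-\eps}$ for $e\in\cE$, because $\varphi(0)=1$ and $\nabla(\chi e)\in L^2$. Hence $Je\in\ell^2_{-\eps}$ only if $e=0$. Together with ii), this shows that $e'$ runs through $\cL$ when $Z'$ runs through $\cZ$. Thus (\ref{alt}) says that $\cL$ is its own $q$-orthogonal.
\end{proof}

All our errors are measured by the function
\[
\om(\delta)=\begin{cases}|\ln\delta|^{-1/2}&\text{if }\beta^2\in\{\kappa^2,\ \kappa^2-1/4\}\text{ for some }\kappa\in\fK,\\
\delta^\eta&\text{otherwise,}\end{cases}
\]
where $\eta\in(0,\eps/2]$ is a sufficiently small constant. Let $P_\delta$ be the orthogonal projection of $\ell^2$ onto $\psi_\delta\cN$. If $1/2\notin\Lambda$, then $\cN$ is simply the kernel of $H$ in $\ell^2$.

\begin{lemma}\label{lemP}
We have $\|HP_\delta\|\le C\delta\,\om(\delta)$ and $\|P_\delta u\|\le C\om(\delta)\,\delta^{-\eps}\|u\|_{-\eps}$. In particular, $\|P_\delta J_\delta f\|\le C\om(\delta)|f|_{-\eps}$.
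\end{lemma}
\begin{proof}
Let $Y\in\cN$. In Proposition \ref{propNear} ii) we then have $e=0$. Since $|Je_-(x)|\le C|e_-|\la x\ra^{-d/2}$ and $H\psi_\delta Y=[H,\psi_\delta]Y$, we get
\[
\delta^\eps\|\psi_\delta Y\|_\eps+\delta^{-1}\|H\psi_\delta Y\|\le C(|e_-|+\delta^\eps|Y|).
\]
For small $\delta$, we have $|Y|\le C\|\psi_\delta Y\|$. The expansion of $J^*Y$ gives
\[
|\ln\delta|^{1/2}|e_-|\le C(\|\psi_\delta J^*Y\|+|Y|)\le C\|\psi_\delta Y\|,
\]
and $e_-=0$ unless $1/2\in\Lambda$. Hence $|e_-|+\delta^\eps|Y|\le C\om(\delta)\|\psi_\delta Y\|$. This proves the first estimate, and the second one by duality. The third follows by scaling.
\end{proof}

\subsection{Definition of the model operator}
When the mesh size is $\delta$, the function $e$ becomes $e(\cdot/\delta)$, so that $\cL$ becomes $\delta^{-A}\cL$.

\begin{proposition}\label{propModel}
There are a dilation invariant Lagrangian subspace $\cL_{\rm r}$ of $\cE_{\rm r}$ and a unitary matrix $S$ such that $\operatorname{dist}(\delta^{-A}\cL,\cM_\delta)\le C\om(\delta)$, where
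\begin{equation}\label{model}
\cM_\delta=\cL_{\rm r}\oplus\{c_-=S_\delta c_+\},\qquad S_\delta=\delta^{i\bg}S\,\delta^{i\bg}.
\end{equation}
\end{proposition}
\begin{proof}
Write $A=A_{\rm r}+A_{\rm o}$ on $\cE$, where $A_{\rm r}$ vanishes on $\cE_{\rm o}$ and $A_{\rm o}$ vanishes on $\cE_{\rm r}$. The spectrum of $A_{\rm r}$ is real. Thus the Pl\"ucker coordinates of $\delta^{-A_{\rm r}}\cL$ are linear combinations of terms $\delta^s(\ln\delta)^j$ with $s$ real, and logarithms occur only if $\beta\in\fK$. Therefore $\delta^{-A_{\rm r}}\cL$ has a limit $\cL'$, which it approaches at the rate $O(\om(\delta))$ if $\eta$ is small enough. This limit is Lagrangian and invariant under $A_{\rm r}$. So it is the sum of its intersections with the root spaces of $A_{\rm r}$.

We claim that $\cL'=(\cL'\cap\cE_{\rm r})\oplus(\cL'\cap\cE_{\rm o})$. This is clear if $\beta\notin\fK$. Otherwise, the root space for $0$ is $\cE_{\rm c}\oplus\cE_{\rm o}$, where $\cE_{\rm c}$ gathers the channels with $\kappa=\beta$. Its intersection $\cL''$ with $\cL'$ is Lagrangian in it. For $e=e_{\rm c}+e_{\rm o}\in\cL''$,
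\[
0=q(e,A_{\rm r}e)=i\beta\la e_{\rm c},(1-\sigma_1)e_{\rm c}\ra.
\]
Hence $\cL''\subset\mathcal F\oplus\cE_{\rm o}$, where $\mathcal F=\ker(1-\sigma_1)$ is Lagrangian in $\cE_{\rm c}$. Taking $q$-orthogonals gives $\mathcal F\subset\cL''$, and the claim follows.

Thus $\cL'=\cL_{\rm r}\oplus\{c_-=Sc_+\}$. We conclude by applying $\delta^{-A_{\rm o}}$, which is uniformly bounded together with its inverse.
\end{proof}

\noindent We call $\fD_\delta:=D_{\cM_\delta}$ the \emph{model operator}. It does not depend on $\delta$ if $\beta\le\kappa_0$. If $\kappa_0<\beta\le\kappa_0+1$, then $n_{\rm o}=M$ and $S_\delta=\delta^{2i\gamma}S$, so that $\fD_\delta$ is periodic in $\ln\delta$ with period $\pi/\gamma$. For larger $\beta$ it is quasi-periodic.

\section{Main theorems}\label{secMain}

The first theorem is proved in Section \ref{secSource}.

\begin{theorem}\label{thmRes}
Let $\beta\ge0$ and let $H$ be as in (\ref{defH}). For $z\in\C\setminus\R$ and small $\delta$,
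\begin{equation}\label{mainEst}
\big\|(H_\delta-z)^{-1}-J_\delta(\fD_\delta-z)^{-1}J_\delta^*+z^{-1}P_\delta\big\|\le C\om(\delta).
\end{equation}
\end{theorem}

\noindent The term $z^{-1}P_\delta$ accounts for possible zero modes trapped at the scale of the lattice. It is invisible at the macroscopic scale.

\begin{corollary}\label{cor}
Let $z\in\C\setminus\R$. If $\beta\le(d-1)/2$, then $J_\delta^*(H_\delta-z)^{-1}J_\delta$ converges strongly, as $\delta\to0$, to the resolvent of a self-adjoint realization of $D$. If $\beta>(d-1)/2$, it has no limit, even in the weak operator topology, whatever the defect $W$.
\end{corollary}
\begin{proof}
We have $J_\delta^*J_\delta\to1$ strongly and, by Lemma \ref{lemP}, $P_\delta J_\delta\to0$ strongly. With (\ref{mainEst}) and (\ref{high}), we see that $J_\delta^*(H_\delta-z)^{-1}J_\delta-(\fD_\delta-z)^{-1}\to0$ strongly. This settles the first case. In the second one, $\det S_\delta=\delta^{2i\operatorname{tr}\bg}\det S$, so $S_\delta$ has several limit points. By (\ref{lip}), they give different limit points of the resolvent.
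\end{proof}

We turn to the resonances of the fixed operator $H$. For $\operatorname{Im}z>0$, let $G(z)$ be the matrix of $(H-z)^{-1}$, indexed by $X\times X$. We continue its entries across the negative real axis to the sector
\[
\Sigma_r=\{z:\ 0<|z|<r,\ \pi/2<\arg z<\pi+2/5\}.
\]
A \emph{resonance} is a pole of one of the entries. Its \emph{multiplicity} is the rank of the residue of $G$.

For an oscillating channel, let $\vartheta$ be given by the formula in (\ref{law}), and let $\mathsf c$ be the explicit constant of Lemma \ref{lemWhit}. This lemma shows that $0<\vartheta\le1/\pi<2/5$. Using the principal branch of the power, define
\[
\mathsf C(z)=\operatorname{diag}\big(\mathsf c\,(-2iz)^{2i\gamma}\big),\qquad\Delta(z)=\det\big(\mathrm{Id}-S\,\mathsf C(z)\big),
\]
where the diagonal runs through the oscillating channels. The second theorem is proved in Section \ref{secReson}.

\begin{theorem}\label{thmMain}
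Let $\beta\ge0$ and let $H$ be as in (\ref{defH}). For $r$ small enough, $G$ extends meromorphically to $\Sigma_r$ and the following holds.\\[3pt]
i) If $\beta\le\kappa_0$, there is no resonance in $\Sigma_r$.\\[3pt]
ii) If $\beta>\kappa_0$, there are infinitely many. There is $R>1$ such that every annulus $t<|z|<Rt$ with $t$ small contains one. As $z\to0$ in $\Sigma_r$, every resonance $z$ lies within $o(|z|)$ of a zero of $\Delta$, and conversely.\\[3pt]
iii) If $\kappa_0<\beta\le\kappa_0+1$, set $\gamma=(\beta^2-\kappa_0^2)^{1/2}$. There are $E_1,\dots,E_M>0$ such that, up to finitely many, the resonances in $\Sigma_r$ counted with multiplicity are
\begin{equation}\label{geom}
z_{n,j}=-E_j\,e^{i\vartheta}\,e^{-\pi n/\gamma}\Big(1+O\big(\om(e^{-\pi n/\gamma})\big)\Big),\qquad j=1,\dots,M,\quad n\ge n_0.
\end{equation}
\end{theorem}

\begin{remark}
For graphene, iii) is the law (\ref{law}). The relative error is exponentially small in $n$, except for $\beta=\sqrt2$ and $\beta=3/2$, where our bound is $O(n^{-1/2})$. The numbers $E_j$ need not be distinct. They are determined by the eigenvalues of $S$, which we do not compute. The model is the one-electron model of \cite{PNC}, without screening.
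\end{remark}

\section{Asymptotic analysis of the resolvent}\label{secSource}

In this section we keep the mesh size equal to $1$ and work at energies of order $\delta$. We abbreviate $P=P_\delta$ and $\om=\om(\delta)$. Since $H\psi_\delta u$ is supported in $|x|\le3/\delta$ up to an exponentially small tail, we have
\begin{equation}\label{cut}
\|H\psi_\delta u\|_a\le C\delta^{1-a}[u]_\delta,\qquad a\ge0.
\end{equation}

\subsection{Absence of concentration at the impurity}

\begin{lemma}\label{lemConc}
Every $u\in\ell^2$ with $Pu=0$ can be written $u=u_0+u_1$ with
\[
[u_0]_\delta\le C\om\,[u]_\delta,\qquad\|u_1\|_{-\eps}\le C\delta^\eps[u]_\delta.
\]
Moreover, $\|(1-JJ^*)u\|\le C\om\,[u]_\delta$.
\end{lemma}
\begin{proof}
By (\ref{apriori}) and (\ref{cut}), $\psi_\delta u=Y+u'$ with $Y\in\cN$ and $\|u'\|_{-\eps}\le C\delta^\eps[u]_\delta$. Set $u_0=\psi_\delta Y$. Then $u_1=(1-\psi_\delta^2)u+\psi_\delta u'$ satisfies the required bound. From $Pu=0$ we get $u_0=-Pu_1$, and Lemma \ref{lemP} bounds $[u_0]_\delta$. For the last assertion, apply Lemma \ref{lemComp} i) to $u_1$ with $a=0$.
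\end{proof}

\subsection{Consistency estimate}

\begin{proposition}\label{propCons}
If $u\in\ell^2$, $Pu=0$ and $f$ belongs to the domain of $D_\cL$, then
\[
|\la u,Tf\ra|\le C\delta\,\om\,[u]_\delta[f]_\delta.
\]
\end{proposition}
\begin{proof}
Assume that $[u]_\delta=[f]_\delta=1$, and decompose $u$ as in Lemma \ref{lemConc}. Then $[u_1]_\delta\le C$ and
\[
|\la u_0,Tf\ra|\le\|Hu_0\|\,\|f\|+\|u_0\|\,\|Df\|\le C\delta\,\om.
\]
Write $f=e+f'+f''$, where $e=\tau f\in\cL$, $f'$ is as in (\ref{dec}), and $f''=(1-\psi_\delta)f$. We have $|f''|_{-1}\le\delta$, and hence $\|\nabla f''\|=\|\alpha\cdot pf''\|\le C\delta$. Lemma \ref{lemComp} iii), with $a=\eps/2$ for $f'$ and $a=0$ for $f''$, gives
\[
|\la u_1,T(f'+f'')\ra|\le C(\delta+\delta^\eps)(\delta^{1-\eps/2}+\delta)\le C\delta^{1+\eps/2}.
\]
It remains to treat $e$, and this is where the boundary condition is used. Since $e\in\cL$, Proposition \ref{propNear} ii) provides $w$, depending linearly on $e$, such that $H(Je+w)=0$ and $\|w\|_{-\eps/2}\le C|e|$. Therefore
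\[
\la u_1,Te\ra=-\la H\psi_\delta u_1,w\ra+\la(1-\psi_\delta)u_1,HJe\ra.
\]
By (\ref{cut}) and (\ref{Te}), this is bounded by $C(\delta^{1-\eps/2}+\delta)|e|$. Finally, $|e|\le C\delta^\eps$ by (\ref{dec}).
\end{proof}

\subsection{Proof of Theorem \ref{thmRes}}
Set $R_H=(H-\delta z)^{-1}$ and $R_D=(D_\cL-\delta z)^{-1}$. By self-adjointness, these operators and their adjoints have norm $O(1/\delta)$ when the target space carries the norm $[\,\cdot\,]_\delta$. We write $\simeq$ for equality up to $O(\om/\delta)$ in operator norm. We have the exact identity
\[
JR_D-R_HJ=R_HTR_D.
\]
By Lemma \ref{lemP}, $1-P$ is uniformly bounded for $[\,\cdot\,]_\delta$. So Proposition \ref{propCons} gives $R_H(1-P)TR_D\simeq0$. On the other hand,
\[
R_HPTR_D=R_H(PH)JR_D-\delta z\,R_H(PJR_D)-R_HPJ\simeq-R_HPJ,
\]
because $\|PH\|\le C\delta\om$ and $\|PJR_D\|\le C\om/\delta$, by Lemma \ref{lemP} and (\ref{dec}). We deduce that $R_H(1-P)J\simeq JR_D$. Taking adjoints in the last assertion of Lemma \ref{lemConc}, we also get $R_H(1-P)(1-JJ^*)\simeq0$. Finally, $R_HP=(\delta z)^{-1}(R_HHP-P)\simeq-(\delta z)^{-1}P$. Altogether,
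\[
R_H\simeq JR_DJ^*-(\delta z)^{-1}P.
\]
Multiplying by $\delta$ and rescaling, we obtain (\ref{mainEst}) with $D_{\delta^{-A}\cL}$ in place of $\fD_\delta$. We conclude with (\ref{lip}) and Proposition \ref{propModel}.\qed

\section{Asymptotic analysis of the resonances}\label{secReson}

\subsection{A bounded complex distortion}
We work on the Fourier side. Choose a smooth function $0\le\rho\le1$ on $[0,\infty)$ with bounded support, such that $\rho=1$ on $[0,2]$ and $|(t\rho)'|\le1$. For complex $\theta$ with $|\theta|<2/3$, set
\[
\Phi_\theta(k)=(1+\theta\rho(|k|))k,\qquad j_\theta=\det\nabla\Phi_\theta\ne0.
\]
The map $k\mapsto\rho(|k|)k$ is $1$-Lipschitz. Writing $\zeta^2=\sum\zeta_j^2$, we therefore have
\begin{equation}\label{pos}
\operatorname{Re}\big(\Phi_\theta(k)-\Phi_\theta(k')\big)^2\ge\big((1-|\operatorname{Re}\theta|)^2-|\operatorname{Im}\theta|^2\big)|k-k'|^2\ge c\,|k-k'|^2.
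\end{equation}
Pick a scalar $g_0\in C_0^\infty(\R^d)$ with integral $1$, supported where $\rho=0$. Let $\Omega$ be a ball centred at $0$ such that $\frac12\Omega$ contains the supports of $\rho(|\cdot|)$ and $g_0$. Define
\[
Q_\theta g=g-g_0\int(j_\theta-1)g,\qquad\text{so that}\qquad Q_\theta^{-1}g=g+g_0\int(j_\theta-1)g.
\]
We have $\int(j_\theta-1)=0$, by a change of variables for real $\theta$ and then by analyticity. Hence
\begin{equation}\label{moments}
\int_\Omega j_\theta\,Q_\theta g=\int_\Omega g,\qquad Q_\theta^{-1}g=g\ \text{ if $g$ is constant on }\Omega.
\end{equation}
For real $\theta$, set $\cU_\theta g=Q_\theta^{-1}(g\circ\Phi_\theta)$ on $L^2$, and $\cU_\theta^\delta=1+J_\delta(\cU_\theta-1)J_\delta^*$ on $\ell^2$. The latter operator performs the same transformation in each ball $K_\nu+\delta\Omega$. The correction $Q_\theta$ is needed in dimension two, where $1/|x|$ is not square integrable near $0$.

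\begin{lemma}\label{lemB}
There are bounded operators $B_\theta$ on $L^2$ and $B_\theta^\delta$ on $\ell^2$, holomorphic for $|\theta|<2/3$, such that for real $\theta$ and every Lagrangian $\cM$,
\[
\cU_\theta D_\cM\,\cU_\theta^{-1}=D_\cM+B_\theta,\qquad\cU_\theta^\delta H_\delta(\cU_\theta^\delta)^{-1}=H_\delta+B_\theta^\delta.
\]
Moreover, $\|B^\delta_\theta-J_\delta B_\theta J_\delta^*\|\le C\delta$, the operator $B_\theta-\theta\rho(|p|)\,\alpha\cdot p$ is compact, and $B_\theta$, $B_\theta^*$ are bounded from $L^2$ to the Sobolev space $\mathrm H^\eps(\R^d)$.
\end{lemma}
\begin{proof}
Let $\theta$ be real. By (\ref{moments}), the ranges of $\cU_\theta^{\pm1}-1$ and of their adjoints consist of functions supported in $\Omega$ with zero integral. In position space, such functions are smooth and vanish at $0$. They belong to $\ker\tau$, with graph norm bounded by their $L^2$ norm. Hence $\cU_\theta$ preserves the domain of $D_\cM$, and $\cU_\theta D_\cM\cU_\theta^{-1}-D_\cM$ is bounded. We may compute this difference on the dense set of compactly supported $g$ with zero integral.

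Multiplication by $1/|x|$ acts there as the convolution with $\mathsf k(\zeta)=c_d(\zeta^2)^{(1-d)/2}$. Let $V_\theta$ be the operator with kernel $\mathsf k(\Phi_\theta(k)-\Phi_\theta(k'))j_\theta(k')$. We find
\[
B_\theta=Q_\theta^{-1}(\alpha\cdot\Phi_\theta-\beta V_\theta)Q_\theta-(\alpha\cdot k-\beta V_0).
\]
By (\ref{pos}), this formula makes sense for complex $\theta$. Split $L^2=L^2(\Omega)\oplus L^2(\Omega^c)$. The block of $B_\theta$ on $\Omega^c$ is zero. The block on $\Omega$ is $\theta\rho\,\alpha\cdot k$ plus weakly singular and finite rank operators. In the block from $\Omega$ to $\Omega^c$, the first identity of (\ref{moments}) allows us to subtract $\mathsf k(k)$ from both $\mathsf k(k-\Phi_\theta(k'))$ and $\mathsf k(k-k')$. The kernel is then $O(|k|^{-d})$. In the remaining block, the second identity gives in the same way a kernel $O(|k'|^{-d})$. This proves all the assertions on $B_\theta$.

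On the lattice, multiplication by $v$ is the convolution of $\hat u$, over $\R^d$, with
\[
c_d'\int_1^\infty s^{d-2}e^{-s^2\zeta^2/4}\,ds=\mathsf k(\zeta)-c_d'\int_0^1s^{d-2}e^{-s^2\zeta^2/4}\,ds.
\]
The left-hand side has Gaussian decay and the last integral is entire. The kernel of $W$ is analytic in a strip. So, for $k\in\mathcal B$ and $k'$ near $K_\nu$, the kernel of $-\beta v+W$ is
\[
-\beta\,\mathbf 1_{|k-K_\nu|<k_0}\,\mathsf k(k-k')+\mathsf r(k,k').
\]
Here $\mathsf r$ is bounded and holomorphic in $k'$ in a fixed complex neighbourhood of $K_\nu$, and also in $k$ when $k$ is near one of the Dirac points. The same holds with $k$ and $k'$ exchanged. We can thus define $B_\theta^\delta$ for complex $\theta$ by the same block formulas, with $\Omega$ replaced by $\bigcup_\nu(K_\nu+\delta\Omega)$.

We compare the blocks in the variables $(k-K_\nu)/\delta$. We have $\delta^{-1}h(K_\nu+\delta\Phi_\theta)=\alpha^\nu\cdot\Phi_\theta+O(\delta)$ on $\Omega$. By homogeneity, $\mathsf k$ contributes exactly as in $B_\theta$, except that the off-diagonal kernels are cut at the radius $k_0/\delta$. This costs $O(\delta^{d/2})$, and so does the cut-off in $J_\delta$. The kernel $\mathsf r$ contributes $O(\delta^{d-1})$ to the inner block. In the off-diagonal blocks, (\ref{moments}) allows us to subtract its value at $K_\nu$, and its contribution is $O(\delta^{-1}\cdot\delta\cdot\delta^{d/2})$. All these errors are $O(\delta)$.
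\end{proof}

From now on we set $B=B_{i/2}$ and $B^\delta=B^\delta_{i/2}$, and we fix $z_0\in i(0,\infty)$ with $|z_0|>4\|B\|+4$. The spectrum of $\alpha\cdot\Phi_{i/2}(p)$ is the curve $\{t+\frac i2\rho(|t|)t:t\in\R\}$. Let $\cO$ be the open region above this curve. It contains $z_0$ and $\overline{\Sigma_1}\setminus\{0\}$, because $\tan(2/5)<1/2$.

The difference of the resolvents of $D_\cM$ and $\alpha\cdot p$ is compact. Indeed, each of them becomes compact after multiplication by $\psi$, by (\ref{high}), and
\[
\chi(D_\cM-z_0)^{-1}-(\alpha\cdot p-z_0)^{-1}\chi=(\alpha\cdot p-z_0)^{-1}\big([\alpha\cdot p,\chi]+\beta\chi/|x|\big)(D_\cM-z_0)^{-1}.
\]
By Lemma \ref{lemB}, the resolvents of $D_\cM+B$ and $\alpha\cdot\Phi_{i/2}(p)$ at $z_0$ then differ by a compact operator too. Thus the spectrum of $D_\cM+B$ in $\cO$ consists of isolated eigenvalues of finite algebraic multiplicity.

\begin{proposition}\label{propConv}
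Consider a sequence $\delta\to0$ along which $\cM_\delta\to\cM$. In every compact subset of $\cO$, the spectrum of $H_\delta+B^\delta$ is discrete for small $\delta$. Locally in $\cO$, it converges with algebraic multiplicities to the spectrum of $D_\cM+B$. If $\cM_\delta=\cM$ along the sequence, the error near a semisimple eigenvalue is $O(\om(\delta))$.
\end{proposition}
\begin{proof}
We drop the index $\delta$ in $J_\delta$ and $P_\delta$. By Lemmas \ref{lemP} and \ref{lemB}, and by Hardy's inequality $|f|_{-\eps}\le C\|f\|_{\mathrm H^\eps}$, the operators $PJB$, $BJ^*P$, $(1-J^*J)B$ and $B(1-J^*J)$ are $O(\om)$. Set $\fR=(\fD_\delta+B-z_0)^{-1}$. Inserting (\ref{mainEst}) in the Neumann series, we find
\[
(H_\delta+B^\delta-z_0)^{-1}=J\fR J^*-z_0^{-1}P+O(\om).
\]
The map
\[
\mathcal Jf=\big((1-P)Jf,\ (1-J^*(1-P)J)^{1/2}f\big)
\]
is an isometry from $L^2$ to $\ell^2\oplus L^2$, and its range is orthogonal to that of $P\oplus0$. By Proposition \ref{propMax} and Lemma \ref{lemP}, $\|\mathcal Jf-(Jf,0)\|\le C\om[f]_1$. Since $\fR$ and $\fR^*$ are uniformly bounded from $L^2$ to $\Dmax$, we get
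\[
(H_\delta+B^\delta-z_0)^{-1}\oplus0=\mathcal J\fR\mathcal J^*-z_0^{-1}(P\oplus0)+O(\om).
\]
The main term on the right is unitarily equivalent to $\fR\oplus(-z_0^{-1}\mathrm{Id})\oplus0$. Under the map $z\mapsto(z-z_0)^{-1}$, its last two blocks correspond to $z=0$ and $z=\infty$, which are not in $\cO$. Finally, $\fR\to(D_\cM+B-z_0)^{-1}$ in norm by (\ref{lip}). The result follows from the stability of resolvents and of Riesz projections under perturbations of small norm.
\end{proof}

\subsection{Eigenvalues of the distorted operators}\label{parABC}
Let $\mathcal A$ be the space of functions in $C_0^\infty(\R^d\setminus\{0\})$ that involve finitely many channels. For $f,g\in\mathcal A$, the vector $\cU_\theta f$ and the linear form $\la g,\cU_\theta^{-1}\,\cdot\,\ra$ extend holomorphically in $\theta$, because $\hat f$ and $\hat g$ are entire. Denote their values at $\theta=i/2$ by $f^\sharp$ and $\la g^\flat,\cdot\,\ra$. Lemma \ref{lemB} and analytic continuation in $\theta$ give, for $\operatorname{Im}z$ large,
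\begin{equation}\label{ABC}
\la g,(D_\cM-z)^{-1}f\ra=\la g^\flat,(D_\cM+B-z)^{-1}f^\sharp\ra.
\end{equation}
This continues the left-hand side meromorphically to $\cO$. By Lemma \ref{lemDense}, the vectors $f^\sharp$ are dense, and so are the vectors $g^\flat$. Hence the eigenvalues of $D_\cM+B$ in $\cO$ are exactly the poles of this sesquilinear form. The algebraic multiplicity is the rank of the residue, and a simple pole is a semisimple eigenvalue.

The same argument applies on the lattice, with finitely supported $f$ and $g$. Let $t\in(0,1)$. Since the set of Lagrangian subspaces is compact, Proposition \ref{propConv} shows that for all small $\delta$, the function $z\mapsto G(\delta z)$ extends meromorphically to a neighbourhood of $\overline{\Sigma_1}\cap\{|z|\ge t\}$. Its poles there are the eigenvalues of $H_\delta+B^\delta$, with the same multiplicities. These continuations agree in the upper half-plane, so they define $G$ on $\Sigma_r$ for $r$ small.

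\begin{proposition}\label{propPoles}
Let $\cM=\cL_{\rm r}\oplus\{c_-=S'c_+\}$ with $S'$ unitary. The eigenvalues of $D_\cM+B$ in $\cO$ are the zeros of $\det(\mathrm{Id}-S'\mathsf C(z))$, and there is none if $\beta\le\kappa_0$. If $\kappa_0<\beta\le\kappa_0+1$, they are semisimple and their multiplicity is the order of the zero.
\end{proposition}
\begin{proof}
The operator $D_\cM$ is the direct sum of its parts in the oscillating channels and in the other ones. The domain of the second part is dilation invariant. So the set of poles that it produces in (\ref{ABC}) is stable under multiplication by real numbers close to $1$. This set is discrete in $\cO$, hence empty.

The first part is a system of $2n_{\rm o}$ differential equations with a regular singular point at $0$. The solutions of $(D-z)F=0$ satisfying the boundary condition have a basis that is entire in $z$. The solutions decaying at infinity for $\operatorname{Im}z>0$ have a basis that extends holomorphically to $\cO$. By Lemma \ref{lemWhit}, they are characterized by $c_+=\mathsf C(z)c_-$. The Green kernel, built from these two spaces by variation of constants, is holomorphic wherever they are transversal, that is, wherever the determinant is not zero.

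Conversely, let $z_*$ be a zero. Choose holomorphic families $F^0_z$ and $F^\infty_z$ in the two spaces with $F^0_{z_*}=F^\infty_{z_*}\ne0$, and set $F_z=\psi F^0_z+\chi F^\infty_z$. The function $f_z=(D-z)F_z$ is supported in $1\le r\le2$, is holomorphic in $z$, and vanishes for $z=z_*$. For $\operatorname{Im}z>0$, we have $F_z=(D_\cM-z)^{-1}f_z$. If $z_*$ were not an eigenvalue, (\ref{ABC}) would give $\la g,F_{z_*}\ra=0$ for all $g\in\mathcal A$, which is false.

If $\beta\le\kappa_0+1$, the $M$ oscillating channels are identical and $\mathsf C(z)$ is scalar. Diagonalizing $S'$ splits the system into $M$ independent channels, with conditions $c_-=s_jc_+$. In each of them, the Green kernel is a product of two solutions divided by their Wronskian, which is $1-s_j\mathsf C(z)$ up to a nonvanishing factor. The zeros of this function are simple. So each of them is a simple pole with a residue of rank one.
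\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}
The continuation of $G$ was obtained in \S\ref{parABC}. Observe that $\Delta(\delta z)=\det(\mathrm{Id}-S_\delta\mathsf C(z))$.

Let $z_l\to0$ be a sequence in $\Sigma_r$, and set $\delta_l=|z_l|$. After extraction, $z_l/\delta_l\to\zeta\in\cO$ and $S_{\delta_l}\to S'$. If the $z_l$ are resonances, Propositions \ref{propConv} and \ref{propPoles} show that $\beta>\kappa_0$, which proves i), and that $\det(\mathrm{Id}-S'\mathsf C(\zeta))=0$. By Hurwitz's theorem, $\Delta$ then has a zero within $o(\delta_l)$ of $z_l$. If instead the $z_l$ are zeros of $\Delta$, then $\zeta$ is again a zero of the limit determinant, and the same propositions provide a resonance within $o(\delta_l)$ of $z_l$.

To complete ii), we locate the zeros of $\Delta$. The function $s\mapsto\Delta(ie^s)$ is a finite sum of exponentials with real frequencies, which we consider for all $s\in\C$. The extreme frequencies $0$ and $2\operatorname{tr}\bg$ have nonzero coefficients. By Hadamard's factorization theorem, this function has a zero. By almost periodicity and Rouch\'e's theorem, the real parts of its zeros meet every interval of some fixed length. Next, the entries of $\mathsf C(z)$ have modulus $e^{2\gamma(\pi+\vartheta-\arg z)}$ by Lemma \ref{lemWhit}. Since $S$ is unitary, $\Delta$ cannot vanish if these moduli are all smaller than $1$ or all larger than $1$. So every zero satisfies $\min\vartheta\le\arg z-\pi\le\max\vartheta$, and the small zeros lie in $\Sigma_r$. This proves ii).

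For iii), take $\delta_n=e^{-\pi n/\gamma}$, so that $S_{\delta_n}=S$. Let $s_1,\dots,s_M$ be the eigenvalues of $S$. The solutions of $s_j\,\mathsf c\,(-2iz)^{2i\gamma}=1$ are the numbers $-E_je^{i\vartheta}e^{-\pi l/\gamma}$, $l\in\mathbb Z$, for some $E_j>0$. By Proposition \ref{propPoles}, they are the eigenvalues of the distorted model operator in $\cO$, and they are semisimple. Choose $t\in(0,1)$ different from all their moduli. The last assertion of Proposition \ref{propConv}, applied in $\overline{\Sigma_1}\cap\{te^{-\pi/\gamma}\le|z|\le t\}$, shows that for large $n$ the operator $H$ has exactly $M$ resonances in $\Sigma_r$ with $t\delta_{n+1}\le|z|\le t\delta_n$, and that they satisfy (\ref{geom}).\qed

\appendix
\section{Appendix}

\begin{lemma}\label{lemDense}
The vectors $f^\sharp$, $f\in\mathcal A$, are dense in $L^2$, and so are the vectors $g^\flat$. The same holds on the lattice for finitely supported $f$ and $g$.
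\end{lemma}
\begin{proof}
We use the Gaussian approximation of \cite{Hunz}. Set $\Phi=\Phi_{i/2}$. Since $Q_{i/2}$ and the multiplication by $j_{i/2}$ are invertible, it suffices to show that the functions $\hat f\circ\Phi$ are dense. For $w$ continuous with compact support, define
\[
w_t(\zeta)=(\pi t)^{-d/2}\int_{\R^d}e^{-(\zeta-\Phi(k'))^2/t}\,w(k')\,j_{i/2}(k')\,dk'.
\]
Take $\zeta=\Phi(k)$ and $k'=k+\sqrt t\,y$. By (\ref{pos}) and dominated convergence, $w_t\circ\Phi\to w$ in $L^2$ as $t\to0$. Now $w_t$ is the Fourier transform of a function with Gaussian decay. This function can be approximated by elements of $\mathcal A$ in the norm $\|e^{c|x|}\cdot\|$, for which $f\mapsto\hat f\circ\Phi$ is continuous if $c$ is large.

On the lattice, we use the same formula, with the distortion extended periodically and with $w$ continuous and having the quasi-periodicity of $\hat u$. Then $w_t$ is entire and has the same quasi-periodicity. Its Fourier series therefore converges locally uniformly in $\C^d$.
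\end{proof}

\begin{lemma}\label{lemWhit}
In an oscillating channel, the solution of $(D-z)F=0$ that decays at infinity for $\operatorname{Im}z>0$ extends holomorphically to $\C\setminus i(-\infty,0]$. Its coefficients (\ref{cpm}) at the origin satisfy $c_+=\mathsf c\,(-2iz)^{2i\gamma}c_-$ with
\[
\mathsf c=\sqrt{\frac{\beta-\gamma}{\beta+\gamma}}\ \frac{\Gamma(-2i\gamma)\,\Gamma(-i\beta+i\gamma)}{\Gamma(2i\gamma)\,\Gamma(-i\beta-i\gamma)}.
\]
Moreover, $|\mathsf c\,(-2iz)^{2i\gamma}|=e^{2\gamma(\pi+\vartheta-\arg z)}$ and $0<\vartheta\le1/\pi$.
\end{lemma}
\begin{proof}
This is the classical Coulomb computation; compare \cite{SKL2}. With $s=-2izr$, the system (\ref{radial}) reads
\[
(s\partial_s+s/2-i\beta)F_1=-i\kappa F_2,\qquad(s\partial_s-s/2+i\beta)F_2=i\kappa F_1.
\]
Hence $(s\partial_s)^2F_1+(-s^2/4+(1/2+i\beta)s+\gamma^2)F_1=0$. The decaying solution is given by a Whittaker function:
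\[
F_1=s^{-1/2}\,\mathrm W_{1/2+i\beta,\,i\gamma}(s)=\frac{\Gamma(-2i\gamma)}{\Gamma(-i\beta-i\gamma)}s^{i\gamma}+\frac{\Gamma(2i\gamma)}{\Gamma(-i\beta+i\gamma)}s^{-i\gamma}+O(s)\qquad(s\to0).
\]
Comparison with (\ref{cpm}) gives $\mathsf c$. Since $|\Gamma(iy)|^2=\pi/(y\sinh\pi y)$,
\[
|\mathsf c|^2=\frac{\sinh\pi(\beta+\gamma)}{\sinh\pi(\beta-\gamma)}=e^{2\pi\gamma+4\gamma\vartheta},
\]
while $|(-2iz)^{2i\gamma}|=e^{\pi\gamma-2\gamma\arg z}$. Finally, using $e^y-1\ge y^2$ for $y\ge0$, and $\kappa\ge1/2$,
\[
0<\vartheta=\frac1{4\gamma}\int_{\beta-\gamma}^{\beta+\gamma}\frac{2\pi\,dt}{e^{2\pi t}-1}\le\frac1{4\pi\kappa^2}\le\frac1\pi.\qedhere
\]
\end{proof}

\end{document}
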